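\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\e}{\epsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\FP}{\operatorname{FP}}
\newcommand{\dt}{\int_0^\infty\!\frac{dt}{t}\,}

\title{Emergence of $D^4R^4$-terms in M-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Exact tests of the M-theoretic Emergence Proposal have so far been limited to
1/2 BPS couplings and one-loop Schwinger integrals. We show that the 1/4 BPS
$D^4R^4$-term of toroidally compactified M-theory is emergent as well. In
$4\le d\le 7$ dimensions the complete coupling, including all instantons, equals
the sum of the one- and two-loop Schwinger integrals over the towers of states
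not heavier than the species scale. These must include the 1/4 BPS towers. A
single analytic regulator suffices, and we prove that the required continuation
exists. The range of dimensions is sharp: for $d\ge 8$ and for $d=3$ we identify
terms that these integrals miss.
\end{abstract}

\section{Introduction}

It may seem surprising that a term which looks classical can be recovered from a
sum over quantum states. A simple model of how this happens is the modular form
$\frac1{240}+\sum_{n\ge1}\sigma_3(n)q^n$. The regularized sum of its
non-constant coefficients is $\zeta(0)\zeta(-3)=-\frac1{240}$, so that they know
about the constant term. As Hecke showed \cite{Hecke}, this follows from a Mellin
transform, because modularity controls the opposite limit $q\to1$ and no constant
appears there. We will find the same mechanism at work in quantum gravity, with
U-duality in the role of modularity.

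The Emergence Proposal \cite{HRR,GPV,Palti} attributes the low-energy effective
action to integrating out towers of states. Blumenhagen, Cribiori, Gligovic and
Paraskevopoulou argued that its natural setting is the M-theory limit, where the
relevant towers are transverse $M2$- and $M5$-branes carrying Kaluza-Klein (KK)
momenta \cite{Reflections}. Their main evidence is the $R^4$-term
\cite{R4}, computed by extending \cite{GGV}. Later tests concern
$F^4$-couplings \cite{F4} and the classical terms of topological amplitudes on
compact Calabi-Yau threefolds \cite{BG,Comments}. The $R^4$-term has also been
analyzed in other infinite distance limits \cite{Taxonomy}. As stressed in the
recent overview \cite{Comments}, all of this evidence comes from 1/2 BPS
saturated couplings at one loop. The next case, the 1/4 BPS $D^4R^4$-term, was
posed as an open problem in \cite{R4}.

In this article we settle this case in all dimensions $d\ge3$. We rely on
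substantial earlier work. The two-loop amplitude of 11D supergravity was studied
by Green, Kwon and Vanhove \cite{GKV}. Bossard and Kleinschmidt obtained the
$D^4R^4$-coupling from a two-loop sum over \emph{all} 1/2 BPS states, light and
heavy \cite{BK1}. They also introduced the 1/4 BPS one-loop integrand used below
and exhibited a formal cancellation between the 1/2 and 1/4 BPS one-loop sums
\cite{BK2} (see also \cite{BKP}). Bossard and Pioline determined the large radius
Fourier expansion of the exact coupling and related it to helicity supertraces
\cite{BP}.

What has to be shown is that the light states alone give the full coupling. The
main difficulty is the zero mode, i.e.\ the term that would normally be inherited
as a classical coupling from $d+1$ dimensions. It involves a divergent sum over
1/4 BPS states which is not an Eisenstein series. We continue and evaluate this
sum by Hecke's method. A related idea underlies the regularization of
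Gopakumar-Vafa sums proposed in \cite{BG}, which works when no constant term
survives in a degeneration limit.

\section{Preliminaries}

We first collect the light spectrum and the known exact couplings. Then we define
the Schwinger integrals and state the result.

\subsection{The light towers}

Consider M-theory on $S^1\times T^k$, with $d=10-k$ and arbitrary values of all
moduli. We use $(d+1)$-dimensional Planck units. The M-theory circle has radius
$r$, so that the $d$-dimensional Planck length is $\ell=r^{-1/(d-2)}$. In the
M-theory limit $r\to\infty$ the species scale is of order one, and the light
charges are
\begin{equation}
\Gamma=(m,Q)\,.
\end{equation}
Here $m\in\Z$ is the number of $D0$-branes. The vector $Q$ lies in the particle
lattice of $E_{k(k)}$ and collects the transverse momenta and wrapping numbers,
including KK-monopoles for $k=7$.

The 1/2 BPS condition is $Q\times Q=0$, where $Q\times Q$ takes values in the
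lattice of string charges. Let $\cH$ be the set of its solutions and
$\cH_*=\cH\setminus\{0\}$. The set $\cQ$ of 1/4 BPS charges consists of those
with $Q\times Q\ne0$, subject to $I_3(Q)=0$ for $k=6$ and $I_4'(Q)=0$ for $k=7$,
where $I_3$ and $I_4$ are the cubic and quartic invariants. The masses are
\begin{equation}
M^2(\Gamma)=|Q|^2+2\delta_Q+\frac{(m+Q\cdot a)^2}{r^2}\,,\qquad
\delta_Q=|Q\times Q|\,,
\end{equation}
where $a$ denotes the Wilson lines along the circle. The 1/4 BPS states are
weighted by the helicity supertrace $\sigma_3(N_Q)$, with $N_Q=\gcd(Q\times Q)$
\cite{BP,BK2}.

A hat denotes a primitive lattice vector, always counted up to sign. A
\emph{plane} $\Pi$ is a primitive rank two sublattice contained in $\cH$, and
$|\Pi|$ is the area of its unit cell. By U-duality, any $\hat Q\in\cH_*$ is the
KK momentum along some circle. It therefore defines a $(d+2)$-dimensional theory,
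with moduli $g_Q$ and Planck length $\ell_Q=|\hat Q|^{-1/d}$.

\subsection{The exact couplings}

Let $\xi(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)=\xi(1-s)$, with
$\xi(s)=-1/s+\kappa+{\cal O}(s)$. We write $E_{s\Lambda_i}$ for the Eisenstein
series of $E_{k+1(k+1)}$ in Langlands' normalization. Thus $E_{s\Lambda_{k+1}}$
is the sum of $(\text{mass})^{-2s}$ over primitive 1/2 BPS particles and
$E_{s\Lambda_1}$ the sum of $(\text{tension})^{-2s}$ over primitive 1/2 BPS
strings, both in units of $\ell$. For $d\le7$ the $R^4$-coupling is
\cite{GRV,GMRV,BP}
\begin{equation}\label{R4exact}
\cE^{(d)}_{R^4}=4\pi\xi(3)\,E_{\frac32\Lambda_1}
=4\pi\xi(k-2)\,E_{\frac{k-2}2\Lambda_{k+1}}\,.
\end{equation}
For the $D^4R^4$-coupling $F=\ell^{10}\cE^{(d)}_{D^4R^4}$ we introduce
\begin{equation}
\begin{aligned}
\cP(\e)&=8\pi\,\xi(4+2\e)\,\xi(k+2+2\e)\,\ell^{10+2\e}\,
E_{(\frac{k+2}2+\e)\Lambda_{k+1}}\,,\\
\cS(\e)&=8\pi\,\xi(2+2\e)\,\xi(5+2\e)\,\ell^{10+4\e}\,E_{(\frac52+\e)\Lambda_1}\,.
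\end{aligned}
\end{equation}
With $\FP$ the finite part at $\e=0$, the same references give
\begin{equation}\label{Fexact}
F=\cP(0)\quad(d\le5)\,,\qquad
F=\FP\big[\ell^{-2\e}\cP(\e)+\ell^{-4\e}\cS(\e)\big]\quad(6\le d\le8)\,.
\end{equation}
Poles occur in 7D, with residues proportional to $\ell^{10}$, and in 6D, where
$\cP$ and $\cS$ each have residue $\ell^{10}\cE^{(6)}_{R^4}$. They reflect
logarithmic divergences of supergravity. In these two dimensions $F$ is defined
only up to a constant multiple of the residue, which we call a change of scheme.

We use some standard facts on Eisenstein series \cite{MW,FGKP}. All series below
are restrictions of the Borel series $E(\lambda)$ to weights
$\lambda=2\sum_is_i\Lambda_i-\rho$, with $\rho$ the Weyl vector. Its constant
term is
\begin{equation}\label{constterm}
\sum_{w\in\,\text{Weyl}}M(w,\lambda)\,e^{\langle w\lambda+\rho,H\rangle}\,,\qquad
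M(w,\lambda)=\prod_{\alpha>0,\,w\alpha<0}
\frac{\xi(\langle\lambda,\alpha\rangle)}{\xi(1+\langle\lambda,\alpha\rangle)}\,,
\end{equation}
and $E(\lambda)=M(w,\lambda)E(w\lambda)$. The series has the same singularities
as its constant term. It grows at most polynomially on moduli space, locally
uniformly in $\lambda$. In the cusp of a maximal parabolic subgroup it approaches
the corresponding constant term faster than any power.

On the real axis, $\xi(x)/\xi(1+x)$ has only a simple pole at $x=1$. It equals
$-1$ at $x=0$, so the functional equation makes $E(\lambda)$ vanish on each
hyperplane $\langle\lambda,\alpha\rangle=0$. Near a real weight we thus have
\begin{equation}\label{poles}
E(\lambda)=\prod_{\alpha>0}
\frac{\langle\lambda,\alpha\rangle}{\langle\lambda,\alpha\rangle-1}
\times(\text{holomorphic})\,.
\end{equation}

\subsection{The Schwinger integrals}

We regulate all loops by shifting $d\to d-2\e$ in the momentum integrals. The
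integral over light states for the $R^4$-term is then
\begin{equation}\label{fdef}
f(\e)=\frac{2\pi}{r}\sum_{\Gamma\ne0,\;Q\in\cH}\dt
t^{\frac{k-2}2+\e}\,e^{-\pi tM^2}\,,
\end{equation}
and the known emergence of this term is the statement
$f(0)=\ell^6\cE^{(d)}_{R^4}$ for $4\le d\le7$ \cite{Reflections,R4,BK1,BP}.

For the $D^4R^4$-term we take the integrands of \cite{BK1,BK2} with their
normalizations, and restrict the sums to light charges. At one loop this gives
\begin{align}
A(\e)&=\frac{4\pi\xi(4)}{r}\sum_{\Gamma\ne0,\;Q\in\cH}\dt
t^{\frac{k+2}2+\e}\,e^{-\pi tM^2}\,,\\
B(\e)&=\frac{4\pi}{r}\sum_{m\in\Z,\;Q\in\cQ}\frac{\sigma_3(N_Q)}{\delta_Q^2}\dt
t^{\frac{k-2}2+\e}\Big(1+\frac1{2\pi t\delta_Q}\Big)e^{-\pi tM^2}\,.
\end{align}
For perturbative 1/4 BPS strings, the kernel in $B$ is the one appearing in the
torus amplitude. At two loops one has
\begin{equation}\label{Cdef}
C(\e)=\frac{2\pi}{3r^2}\sum_{\Gamma_1,\Gamma_2}\int_{\mathbb R_+^3}\!d^3L\;
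(L_1L_2+L_2L_3+L_3L_1)^{\frac{k-6}2+\e}\,e^{-\pi\sum_iL_iM^2(\Gamma_i)}\,.
\end{equation}
Here $\Gamma_3=-\Gamma_1-\Gamma_2$, and the sum is over linearly independent
light charges with $Q_i\times Q_j=0$ for all $i,j$. All these expressions
converge absolutely for large ${\rm Re}\,\e$.

Linearly dependent charges belong to the massless thresholds. As shown below, the
non-zero dependent pairs give $r^{-1}f(\e)\int dt\,t^{\frac{k-6}2+\e}$. For
$d\neq6$ this is a pure power of the infrared cut-off and is dropped as usual. In
6D it is logarithmic, and we keep it with the cut-off $t<\ell^2$. Choosing $\ell$
as the regularization scale, the total amplitude is
\begin{equation}\label{Idef}
I(\e)=\ell^{-2\e}\big(A(\e)+B(\e)\big)
+\ell^{-4\e}\Big(C(\e)+\delta_{d,6}\,\frac{\ell^{2\e}}{\e}\frac{f(\e)}{r}\Big)\,.
\end{equation}
We will prove the following.

\begin{quotation}\noindent\it
Emergence of the $D^4R^4$-term: For $3\le d\le7$ and all values of the moduli,
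$I(\e)$ has a meromorphic continuation to the complex plane.
\begin{itemize}
\item For $d=4,5$ it is regular at $\e=0$ and $I(0)=F$.
\item For $d=6$ it is regular at $\e=0$, and for $d=7$ it has a simple pole with
residue $-\frac{2\pi^2}3\ell^{10}$. In both cases $\FP I=F$ up to a change of
scheme.
\item For $d=3$, $I(0)$ is the average of $F$ over the NUT axion, which differs
from $F$.
\end{itemize}
For $d\ge8$ the integrals do not reproduce the exact coupling.
\end{quotation}

\section{Emergence of $D^4R^4$-terms}

We expand both $I$ and $F$ in Fourier modes with respect to $a$. All terms can be
compared directly except those of order $r^0$, for which we derive a sum rule. We
then go through the dimensions one by one.

\subsection{Expansion of the Schwinger integrals}

Poisson resummation turns $m$ into a worldline winding number $w$. For $w\ne0$
one encounters
\begin{align}
W_\nu(Q)&=\sum_{w\ne0}\dt t^\nu\,
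e^{-\pi t|Q|^2-\pi w^2r^2/t+2\pi iwQ\cdot a}\,,\\
V_\e(Q)&=\frac{8\pi\sigma_3(N_Q)}{\delta_Q^{3/2}}\sum_{w\ne0}\dt
t^{\frac{k-2}2+\e}K_{\frac32}(2\pi t\delta_Q)\,
e^{-\pi t|Q|^2-\pi w^2r^2/t+2\pi iwQ\cdot a}\,,
\end{align}
where $K_{3/2}(x)=\sqrt{\pi/2x}\,(1+1/x)e^{-x}$. For $Q=0$, analytic continuation
gives $W_\nu(0)=2\xi(2\nu+1)r^{2\nu}$, which is also the contribution of the pure
$D0$-brane tower. The coefficient of $e^{2\pi iQ\cdot a}$ in $\sum_{\cH_*}W_\nu$
is
\begin{equation}\label{bessel}
4r^\nu\,\sigma_{2\nu}(\gcd Q)\,\frac{K_\nu(2\pi r|Q|)}{|Q|^\nu}\,.
\end{equation}
Hence, in a sum over all non-zero multiples of a given $\hat Q$, we may replace
\begin{equation}\label{reflect}
W_\nu(Q)\;\to\;(r/|\hat Q|)^{2\nu}\,W_{-\nu}(Q)\,.
\end{equation}

\paragraph*{One loop}
The resummation immediately gives
\begin{align}
A(\e)+B(\e)&=Z(\e)+4\pi\xi(4)\sum_{\cH}W_{\frac{k+1}2+\e}(Q)+\sum_{\cQ}V_\e(Q)\,,
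\label{oneloop}\\
f(\e)&=b_\e(0)+2\pi\sum_{\cH}W_{\frac{k-3}2+\e}(Q)\,.\label{fexp}
\end{align}
The $w=0$ terms are independent of $r$ and $a$. They are
\begin{align}
Z(\e)&=\dt t^\e\bigg[4\pi\xi(4)\,t^{\frac{k+1}2}\sum_{\cH_*}e^{-\pi t|Q|^2}
+8\pi\,t^{\frac{k-2}2}\sum_{\cQ}\frac{\sigma_3(N_Q)}{\delta_Q^{3/2}}
K_{\frac32}(2\pi t\delta_Q)\,e^{-\pi t|Q|^2}\bigg],\\
b_\e(0)&=4\pi\xi(k-3+2\e)\sum_{\hat Q\in\cH_*}|\hat Q|^{-(k-3+2\e)}\,.
\end{align}
So far, $Z(\e)$ is defined only for large ${\rm Re}\,\e$.

\paragraph*{Two loops}
We follow the unfolding of \cite{GKV,BK1}. Put $s=\frac{k-3}2+\e$ and
$\Omega=\left(\begin{smallmatrix}L_1+L_3&L_3\\L_3&L_2+L_3\end{smallmatrix}\right)$.
The $GL(2,\Z)$-images of the cone $L_i>0$ tile the space of positive matrices,
and its stabilizer has order 12. With $G$ the Gram matrix of $\Gamma_1,\Gamma_2$,
\begin{equation}\label{unfold}
C(\e)=\frac{8\pi}{r^2}\sum_{(\Gamma_1,\Gamma_2)/GL(2,\Z)}\int_{\Omega>0}
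d^3\Omega\,(\det\Omega)^{s-\frac32}\,e^{-\pi\,{\rm tr}\,\Omega G}\,.
\end{equation}
The integral equals $\pi^{\frac12-2s}\Gamma(s)\Gamma(s-\frac12)(\det G)^{-s}$.
Summing over the finite index sublattices of a primitive lattice of area
${\cal A}$ turns it into $\xi(2s)\xi(2s-1){\cal A}^{-2s}$. There are three kinds
of terms.

First, if $Q_1$ and $Q_2$ are dependent, the primitive lattice is spanned by
$(1,0)$ and some $(0,\hat Q)$. Its area is $|\hat Q|/r$, so these terms sum to
$b_\e(0)\,W_{s-1}(0)$.

Otherwise we resum $(m_1,m_2)$, which produces the factor
$r^2(\det\Omega)^{-1/2}\exp(-\pi r^2\,\vec w^{\,T}\Omega^{-1}\vec w
+2\pi i\,w^iQ_i\cdot a)$. The second kind of term, $\vec w=0$, gives
$8\pi\xi(2s-1)\xi(2s-2)\sum_\Pi|\Pi|^{1-2s}$.

Third, for $\vec w\ne0$ we use $GL(2,\Z)$ to set $\vec w=(w,0)$ with $w>0$. This
leaves the identifications $Q_2\sim\pm Q_2+\Z Q_1$. In the variables
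\begin{equation}\label{param}
\Omega_{22}=t'\,,\qquad\Omega_{12}=xt'\,,\qquad\Omega_{11}=t+x^2t'\,,
\end{equation}
we have $\det\Omega=tt'$ and $d^3\Omega=t'\,dt\,dt'dx$. The real part of the
exponent is $-\pi(t|Q_1|^2+t'|Q_2+xQ_1|^2+w^2r^2/t)$. Integration over $x$ and
$t'$ gives $\pi^{\frac12-s}\Gamma(s-\frac12)\,|Q_1|^{-1}|Q_2^\perp|^{1-2s}$,
where $Q_2^\perp$ is the part orthogonal to $Q_1$. For each plane $\Pi\ni Q_1$
and each $n\ge1$ there are $\gcd Q_1$ classes of $Q_2$ with
$|Q_2^\perp|=n|\Pi|/|\hat Q_1|$. The result is
$\sum_{\cH_*}b_\e(Q)W_{s-1}(Q)$ with
\begin{equation}\label{bdef}
b_\e(Q)=\frac{4\pi\xi(k-4+2\e)}{|\hat Q|}\sum_{\Pi\ni Q}
\bigg(\frac{|\hat Q|}{|\Pi|}\bigg)^{k-4+2\e}.
\end{equation}

To combine the three terms we define
\begin{equation}\label{Psidef}
\begin{aligned}
\Phi(z,s')&=\sum_\Pi\sum_{\hat Q\in\Pi}|\hat Q|^{-2z}\,|\Pi|^{-2s'}\,,\\
\Psi(z,\e)&=8\pi\,\xi(k-5+2\e+2z)\,\xi(k-4+2\e)\,
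\Phi\big(z,\tfrac{k-4}2+\e\big)\,.
\end{aligned}
\end{equation}
The function $\Phi$ is an Eisenstein series of $E_{k(k)}$. For $k\ge5$ its weight
is $2z\Lambda_k+2s'\Lambda_{k-1}-\rho$ in Bourbaki's labelling. For $k=4$,
$\Lambda_{k-1}$ is replaced by $\Lambda_2+\Lambda_3$. For $k=3$ it is a sum of
two series, one for each family of planes. The sum over $\hat Q\in\Pi$ is an
$SL(2)$ Eisenstein series, which equals one at $z=0$. Therefore
\begin{equation}\label{twoloop}
C(\e)=\Psi(0,\e)+\sum_{\cH}b_\e(Q)\,W_{\frac{k-5}2+\e}(Q)\,.
\end{equation}

The ratios $|\Pi|/|\hat Q|$ are the masses of the primitive 1/2 BPS particles of
the $(d+2)$-dimensional theory defined by $Q$. So $b_\e(Q)$ is $\ell_Q^{6+2\e}$
times an Eisenstein series at $g_Q$, and \eqref{R4exact} gives
\begin{equation}\label{bvalues}
b_0(0)=\cE^{(d+1)}_{R^4}\quad(k\ge4)\,,\qquad
b_0(Q)=\ell_Q^6\,\cE^{(d+2)}_{R^4}(g_Q)\quad(k\ge5)\,.
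\end{equation}
These masses are bounded below by a constant times $1/|\hat Q|$, so $b_\e(Q)$
grows at most polynomially in $|Q|$. Since $W_\nu(Q)$ decays exponentially,
\eqref{twoloop} can be continued in $\e$ term by term.

Finally, a non-zero dependent pair is equivalent to $(0,\Gamma)$, with $\Gamma$
taken up to sign. Its stabilizer restricts $x$ in \eqref{param} to
$[0,\frac12]$. Then \eqref{unfold} gives
$r^{-1}f(\e)\int dt\,t^{\frac{k-6}2+\e}$, as claimed above.

\subsection{Expansion of the exact coupling}

For $d=4$, and for the average over the NUT axion in $d=3$, the expansion is
eq.~(3.15) of \cite{BP}, derived in section 4 there. By \eqref{bessel} and
\eqref{bvalues} it reads
\begin{equation}\label{BPexp}
F=\cE^{(d+1)}_{D^4R^4}+T+\sum_{\cH}b_0(Q)\,W_{\frac{k-5}2}(Q)\,,\qquad
T=4\pi\xi(4)\sum_{\cH}W_{\frac{k+1}2}(Q)+\sum_{\cQ}V_0(Q)\,.
\end{equation}
For $d\ge5$ individual terms are singular, so we need their dependence on $\e$.
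We obtain it by decomposing the charge lattice, in the spirit of \cite{BP}.

\paragraph*{The particle series}
Let $2\le k\le5$. Then $\cP(\e)$ is $\xi(4+2\e)/\xi(4)$ times the expression
$A(\e)$ with the sum extended to all 1/2 BPS charges. Each heavy charge is a
state of a unique 1/2 BPS string $\hat P$ of the $(d+1)$-dimensional theory, with
non-zero winding around the circle. Let $|\hat P|$ be the tension of this string
and $L_{\hat P}\cong\Z^{k-1,k-1}$ its lattice of transverse momenta and windings.
For $Q\in L_{\hat P}$ we have $Q\times Q=N\hat P$, with $N$ the level mismatch.

After Poisson resummation of $m$, the part of the Narain partition function with
non-zero winding around the circle is $\sum_{\gamma\ne1}\varphi(\gamma\tau)$.
Here $\gamma$ runs over $SL(2,\Z)$ modulo its upper triangular subgroup, and
\begin{equation}
\varphi(\tau)=r|\hat P|^{\frac12}\tau_2^{\frac{k-1}2}\sum_{w\ne0}
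\sum_{Q\in L_{\hat P}}
e^{-\pi w^2r^2|\hat P|/\tau_2-\pi\tau_2|Q|^2/|\hat P|
+2\pi i(N\tau_1+wQ\cdot a)}\,.
\end{equation}
We have to integrate this part against $\tau_2^{2+\e}$ over the strip
$|\tau_1|\le\frac12$, where the $\tau_1$-integral imposes the 1/2 BPS condition.
For large ${\rm Re}\,\e$ everything converges absolutely, and we can move
$\gamma$ onto $\tau_2^{2+\e}$. The heavy part of $\cP$ becomes
\begin{equation}
\frac{4\pi}{r}\sum_{\hat P}|\hat P|^{-\frac{k+2}2-\e}
\int_{\rm strip}\frac{d^2\tau}{\tau_2^2}\,\varphi(\tau)\;
\xi(4+2\e)\big(E_{2+\e}(\tau)-\tau_2^{2+\e}\big)\,.
\end{equation}
The factor multiplying $\varphi$ has the Fourier expansion
\[
\xi(3+2\e)\,\tau_2^{-1-\e}+2\sqrt{\tau_2}\sum_{N\ne0}
\frac{\sigma_{3+2\e}(|N|)}{|N|^{\frac32+\e}}\,
K_{\frac32+\e}(2\pi|N|\tau_2)\,e^{2\pi iN\tau_1}\,.
\]
Now substitute $\tau_2=|\hat P|t$. Each $Q\in\cQ$ lies in exactly one
$L_{\hat P}$, so the terms with $N\ne0$ give $\sum_{\cQ}V_0+{\cal O}(\e)$.
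Together with the light part we find
\begin{equation}\label{Pexp}
\begin{aligned}
\cP(\e)&=\cP_0(\e)+T+\sum_{\cH}p_\e(Q)\,W_{\frac{k-5}2-\e}(Q)+{\cal O}(\e)\,,\\
p_\e(Q)&=4\pi\xi(3+2\e)\sum_{\hat P:\,Q\in L_{\hat P}}|\hat P|^{-3-2\e}\,.
\end{aligned}
\end{equation}
Here $\cP_0$ is the $w=0$ term of the light part, which is independent of $r$ and
$a$.

\paragraph*{The string series}
For $2\le k\le4$ a string in $d$ dimensions is a pair $(P,U)$ of a string charge
and a membrane charge in $d+1$ dimensions. Its squared tension is
$|P+U\cdot a|^2+r^2|U|^2$. The terms with $U=0$ give a function $\cS_0(\e)$
independent of $r$ and $a$.

For $U=w\hat U$ with $w\neq0$, the 1/2 BPS condition restricts $P$ to a lattice
of rank $k$ and covolume $|\hat U|^{k-3}$. For example, for $k=4$ this is
$\hat U^\perp\subset\Z^5$. Its dual, rescaled by $|\hat U|$, is the lattice
$L_{\hat U}$ of KK momenta in the frame where $\hat U$ is the $M2$-brane. Poisson
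resummation over $P$ gives
\[
\sum_Pe^{-\pi t'|P+U\cdot a|^2}=t'^{-\frac k2}\,|\hat U|^{3-k}
\sum_{Q\in L_{\hat U}}e^{-\pi|Q|^2/(t'|\hat U|^2)+2\pi iwQ\cdot a}\,.
\]
We integrate this against
$4\pi\xi(2+2\e)\,e^{-\pi t'r^2|U|^2}\,t'^{\frac32+\e}dt'$ and set
$t=1/(t'|\hat U|^2)$. The result is
\begin{equation}\label{Sexp}
\cS(\e)=\cS_0(\e)+\sum_{\cH}u_\e(Q)\,W_{\frac{k-5}2-\e}(Q)\,,\qquad
u_\e(Q)=4\pi\xi(2+2\e)\sum_{\hat U:\,Q\in L_{\hat U}}|\hat U|^{-2-2\e}\,.
\end{equation}
Like $b_\e$, the coefficients $p_\e$ and $u_\e$ are Eisenstein series at $g_Q$, so
both expansions can be continued term by term.

\subsection{A sum rule for the classical term}

Set $a=0$ and fix the $(d+1)$-dimensional moduli. Write $F=F_{\rm pow}+F_{\rm
exp}$, where $F_{\rm exp}$ contains the exponentially small terms with $Q\ne0$.
The part $F_{\rm pow}$ is a finite combination of terms $r^p\log^jr$. Let
$c_0+c_1\log r$ be its piece with $p=0$.

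\begin{quotation}\noindent\it
Sum rule: For $4\le d\le7$ the Mellin transform of $F_{\rm exp}$ continues
meromorphically to all $z$, and near $z=0$
\begin{equation}\label{sumrule}
{\cal M}(z)=\int_0^\infty\frac{dr}{r}\,r^{2z}F_{\rm exp}(r)
=\frac{c_1}{4z^2}-\frac{c_0}{2z}+{\cal O}(1)\,.
\end{equation}
In 6D this remains true if multiples of $\ell^{10}\cE_{R^4}^{(6)}$ and
$\ell^{10}\cE_{R^4}^{(6)}\log r$ are added to $F$.
\end{quotation}

To prove it, we first determine the behavior for $r\to0$. At $a=0$ this limit
runs along the negative of a fundamental coweight. The longest Weyl element,
which is a U-duality, maps it to the cusp along a fundamental coweight $h$. By
\eqref{constterm}, up to terms vanishing faster than any power, a series of
weight $\lambda$ is there a finite combination of powers
$r^{-\langle w\lambda+\rho,h\rangle}$, possibly times logarithms. The same holds
for finite parts at poles.

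Let $s_c$ be the abscissa of convergence of $E_{s\Lambda_i}$. The weight
$\lambda=2s\Lambda_i-\rho$ equals $-\rho$ at $s=0$. At $s=s_c$ it equals
$\rho-2\rho_L$, with $\rho_L$ the Weyl vector of the Levi subgroup. Both are Weyl
images of $\rho$. For $0\le s\le s_c$, the weight $\lambda$ therefore lies in the
convex hull of the Weyl orbit of $\rho$, and
$\langle w\lambda+\rho,h\rangle\ge0$ for all $w$. This applies to every series we
need:
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|}
\hline
$d$ & 7 & 6 & 5 & 4\\ \hline\hline
$s$ & $\frac52,\ \frac52$ & $3,\ \frac52,\ \frac32$ & $\frac72$ & 4\\
$s_c$ & $\frac52$ & 4 & 6 & 9\\ \hline
\end{tabular}
\end{center}
Because of the prefactor $\ell^{10}=r^{-10/(d-2)}$, only strictly negative powers
of $r$ occur in $F$ as $r\to0$.

Now split the Mellin integral at $r=1$. The range $r>1$ gives an entire function.
For $r<1$ insert $F_{\rm exp}=F-F_{\rm pow}$. The integral of $F$ is meromorphic,
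with poles only at $z>0$. The integral of $-F_{\rm pow}$ is a rational function
whose polar part at $z=0$ is the one in \eqref{sumrule}. This proves the sum
rule.

The link to the Schwinger integrals is the identity
\begin{equation}
\int_0^\infty\frac{dr}{r}\,r^{2z}\sum_{w\ne0}e^{-\pi w^2r^2/t}=\xi(2z)\,t^z\,.
\end{equation}
It shows that \emph{the Mellin variable acts on the winding sectors exactly as
the regulator acts on the zero mode}. All coefficients grow polynomially, so sums
and integrals can be interchanged for large ${\rm Re}\,z$. The Mellin transforms
are thus
\begin{equation}\label{mellin}
T_{\rm exp}\;\mapsto\;\xi(2z)\,Z(z)\,,\qquad
\sum_{\cH_*}b_\e(Q)\,W_{\frac{k-5}2+\e}(Q)\;\mapsto\;\xi(2z)\,\Psi(z,\e)\,.
\end{equation}
The sum rule involves $\Psi(z,0)$, whereas the amplitude involves $\Psi(0,\e)$.
We therefore have to control $\Psi$ near the origin as a function of both
variables. Since $Z$ and $\Psi$ do not depend on $a$, the conclusions will hold
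for all $a$.

\subsubsection*{Emergence of the $D^4R^4$-term in 4D}

Here $k=6$. Comparing \eqref{oneloop} and \eqref{twoloop} with \eqref{BPexp}, we
see that all terms agree except possibly those of order $r^0$. We have $c_1=0$
and $c_0=\cE^{(5)}_{D^4R^4}$. By \eqref{mellin},
\begin{equation}\label{MZPsi}
{\cal M}(z)=\xi(2z)\big[Z(z)+\Psi(z,0)\big]\,.
\end{equation}

In $\Psi=8\pi\xi(1+2\e+2z)\,\xi(2+2\e)\,\Phi(z,1+\e)$, the $E_6$ series has weight
$\lambda=2z\Lambda_6+(2+2\e)\Lambda_5-\rho$. We apply \eqref{poles}. Roots
containing $\alpha_5$ twice have height at least 7. Hence the only denominator
vanishing at the origin is $\langle\lambda,\alpha_5\rangle-1=2\e$, and it is
cancelled by $\langle\lambda,\alpha_4+\alpha_5\rangle=2\e$. The further zero
$\langle\lambda,\alpha_5+\alpha_6\rangle=2\e+2z$ cancels the pole of
$\xi(1+2\e+2z)$. So $\Psi$ is holomorphic at the origin.

Equation \eqref{MZPsi} now provides the meromorphic continuation of $Z$, and thus
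of $I$. Since $\xi(2z)\simeq-1/2z$, the sum rule shows that $Z$ is regular at zero
and that
\begin{equation}\label{zeromode}
\lim_{\e\to0}\big[Z(\e)+\Psi(0,\e)\big]=Z(0)+\Psi(0,0)=c_0\,.
\end{equation}
The left-hand side is the $r^0$ term of $I(0)$. Hence $I(0)=F$.

\subsubsection*{Emergence of the $D^4R^4$-term in 5D}

Here $k=5$ and $F=\cP(0)$. For $Q\ne0$, the strings with $Q\in L_{\hat P}$ are
those of the 7D theory defined by $Q$. By \eqref{R4exact} and \eqref{bvalues} we
have $p_0(Q)=b_0(Q)$ for all $Q\in\cH$. Thus the terms with $Q\ne0$ agree and
\eqref{MZPsi} holds. The term $p_\e(0)\,2\xi(1-2\e)\,r^{-2\e}$ in \eqref{Pexp}
gives $c_1=2b_0(0)$.

Write $\Psi=2\xi(2\e+2z)\,J(z,\e)$ with $J=4\pi\xi(1+2\e)\,\Phi(z,\frac12+\e)$. At
the origin all $\langle\lambda,\alpha\rangle\le0$, and the zero
$\langle\lambda,\alpha_4\rangle=2\e$ cancels the pole of $\xi(1+2\e)$. So $J$ is
holomorphic there. The functional equation for the sum over $\hat Q\in\Pi$ is
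\begin{equation}
\Phi(z,s')=\frac{\xi(2z-1)}{\xi(2z)}\,\Phi\big(1-z,s'+z-\tfrac12\big)\,.
\end{equation}
Since $\Phi(z,0)=\sum_{\hat Q}|\hat Q|^{-2z}$, it implies $J(-\e,\e)=b_\e(0)$.
Therefore
\begin{equation}
\Psi(z,\e)=2\xi(2\e+2z)\,b_\e(0)+\Psi_{\rm reg}(z,\e)\,,
\end{equation}
with $\Psi_{\rm reg}$ holomorphic at the origin.

In \eqref{MZPsi}, the term $2\xi(2z)^2b_0(0)$ accounts for the whole double pole
of \eqref{sumrule}. It follows that $Z$ is regular at zero and
$c_0=Z(0)+\Psi_{\rm reg}(0,0)+4\kappa\,b_0(0)$. The terms of $A+B+C$ that are of
order $r^0$ at $\e=0$ are
\begin{equation}
Z(\e)+\Psi_{\rm reg}(0,\e)+2b_\e(0)\big[\xi(2\e)+\xi(1+2\e)\,r^{2\e}\big]
\;\longrightarrow\;c_0+2b_0(0)\log r\,.
\end{equation}
Both $A+B$ and $C$ are regular, so the powers of $\ell$ in \eqref{Idef} play no
role, and again $I(0)=F$.

\subsubsection*{Emergence of the $D^4R^4$-term in 7D}

Here $k=3$. The primitive 1/2 BPS charges in 8D are $\hat Q=v\otimes\hat U$, with
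primitive $v\in\Z^3$ and $\hat U\in\Z^2$. The string charges lie in the dual of
$\Z^3$. Define
\[
X(\e)=\sum_v|v|^{-2\e}=1+x\e+\dots\,,\qquad
Y(\e)=\sum_{\hat U}|\hat U|^{-2\e}=1+y\e+\dots\,,
\]
with primitive vectors counted up to sign. The functional equations of these
Epstein series give
\begin{equation}\label{8Ddata}
b_\e(0)=4\pi\xi(2\e)X(\e)Y(\e)\,,\quad
p_\e(0)=4\pi\xi(-2\e)X(-\e)\,,\quad
u_\e(0)=4\pi\xi(-2\e)Y(-\e)\,.
\end{equation}
The terms of order $r^{-2}=\ell^{10}$ are $\ell^{-4\e}b_\e(0)W_{-1+\e}(0)$ in $I$
and $[\ell^{-2\e}p_\e(0)+\ell^{-4\e}u_\e(0)]W_{-1-\e}(0)$ in \eqref{Fexact}. The
former has the stated residue. Both have a finite part of the form
\begin{equation}
-\frac{2\pi^2}{3r^2}\Big(x+y+\frac{14}5\log r+\text{const.}\Big)\,,
\end{equation}
so they agree up to a change of scheme.

Now let $Q\ne0$. One plane containing $Q$ is $v\otimes\Z^2$, of area $|v|^2$. The
others are $\hat P^\perp\otimes\hat U$ with $\hat P\cdot v=0$, of area
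$|\hat P||\hat U|^2$. These $\hat P$ are the primitive vectors of a rank two
lattice of covolume $|v|$. Its Epstein functional equation yields
\begin{equation}
b_0(Q)=4\pi\xi(2)\bigg(\frac1{|\hat U|^2}+\frac1{|v|^2}\sum_{\hat P\cdot v=0}
|\hat P|\bigg)=\frac{4\pi\xi(2)}{|\hat U|^2}
+\sum_{\hat P\cdot v=0}\frac{4\pi\xi(3)}{|\hat P|^3}=u_0(Q)+p_0(Q)\,,
\end{equation}
where the first sum is defined by continuation. So the terms with $Q\ne0$ agree
and \eqref{MZPsi} holds.

The sums $\cP_0(0)$ and $\cS_0(0)$ converge, which gives $c_1=0$. At the origin
the $\xi$-factors in $\Psi$ are regular and all
$\langle\lambda,\alpha\rangle\le-1$, so $\Psi$ is holomorphic there. Then
\eqref{zeromode} follows as in 4D, which completes this case.

\subsubsection*{Emergence of the $D^4R^4$-term in 6D}

Here $k=4$, $\ell=r^{-1/4}$ and $\ell^{10}\cE^{(6)}_{R^4}=f(0)/r$. It is
convenient to compare
\begin{equation}\label{tilde}
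\begin{aligned}
\tilde F&=\FP[\cP+\cS]-4\kappa\frac{f(0)}r
=F-\Big(\frac32\log r+4\kappa\Big)\frac{f(0)}r\,,\\
\tilde C(\e)&=C(\e)-2\xi(2\e)\,r^{-1-2\e}f(\e)\,.
\end{aligned}
\end{equation}
We claim that $A+B$ and $\tilde C$ are regular at $\e=0$ and that their sum there
is $\tilde F$.

For $Q\ne0$ the theory defined by $Q$ is eight-dimensional. Hence $b_\e(Q)$,
$p_\e(Q)$ and $u_\e(Q)$ are given by \eqref{8Ddata} evaluated at $g_Q$, times
$\ell_Q^{6+2\e}$, $\ell_Q^{6+4\e}$ and $\ell_Q^{6+6\e}$ respectively. By
\eqref{fexp} and \eqref{reflect}, the term with charge $Q$ in $\tilde C$ is
\begin{equation}\label{6Dmode}
4\pi\xi(2\e)\Big[\ell_Q^{6+2\e}X(\e)Y(\e)\,W_{-\frac12+\e}(Q)
-\ell_Q^{6+12\e}\,W_{-\frac12-\e}(Q)\Big]\,.
\end{equation}
For $\e\to0$ it tends to
\begin{equation}
2\pi\ell_Q^6\,\big(10\log\ell_Q-x-y-2\partial_\nu\big)W_\nu(Q)\Big|_{\nu=-1/2}\,.
\end{equation}
The finite part of $(p_\e+u_\e)W_{-\frac12-\e}$ is the same expression plus
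$8\pi\kappa\,\ell_Q^6W_{-\frac12}$. This extra piece is what is subtracted in
$\tilde F$, so the terms with $Q\neq0$ agree.

At order $r^{-1}$, $\tilde C$ contains
\[
2\xi(2\e)\,b_\e(0)\big(r^{-1+2\e}-r^{-1-2\e}\big)\;\longrightarrow\;
-4b_0(0)\,\frac{\log r}{r}\,.
\]
On the other side, the $SL(5)$ Epstein functional equation gives
$u_\e(0)=p_{-\e}(0)$. Thus $p_\e(0)+u_\e(0)=2b_0(0)+{\cal O}(\e^2)$, and
$\FP[\cP+\cS]$ contains $(4\kappa-4\log r)\,b_0(0)/r$. After the subtraction in
$\tilde F$ these terms agree as well.

At order $r^0$, $\tilde F$ has no logarithm. The Mellin transform of the sum of
the terms \eqref{6Dmode} is $\xi(2z)\tilde\Psi(z,\e)$ with
\begin{equation}
\tilde\Psi(z,\e)=8\pi\xi(2\e)\big[\xi(2z+2\e-1)\,\Phi(z,\e)
-\xi(2z-2\e-1)\,\Phi(z,0)\big]\,.
\end{equation}
By \eqref{poles} the bracket is holomorphic at the origin, and it vanishes for
$\e=0$. So $\tilde\Psi$ is holomorphic there. Since $\Phi(0,0)=1$,
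\[
\tilde\Psi(0,\e)=\Psi(0,\e)-8\pi\xi(2\e)\,\xi(2+2\e)\,,
\]
which is exactly the $r^0$ term of $\tilde C$. The sum rule for $\tilde F$ now
gives \eqref{zeromode} with $\tilde\Psi$ in place of $\Psi$. This proves the
claim.

The last bracket in \eqref{Idef} exceeds $\tilde C$ by
$(\frac32\log r+2\kappa)f(0)/r+{\cal O}(\e)$. Together with \eqref{tilde} this
gives
\begin{equation}
I(0)=F-2\kappa\,\ell^{10}\cE^{(6)}_{R^4}\,,
\end{equation}
which is $F$ up to a change of scheme.

\subsection{Comments on $d=3$ and $d\ge8$}

\paragraph*{Three dimensions}
The vector field under which the $D0$-branes are charged is now dual to the NUT
axion $\psi$, on which the light masses do not depend. The exact coupling does
depend on $\psi$. Otherwise it would be invariant under the real one-parameter
subgroup of the highest root, and by U-duality under those of all roots. It would
then be constant. Hence $I(0)\neq F$. The same argument applies to the
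$R^4$-term.

To determine $I(0)$, note that at $a=0$ the coupling $r^{10}F$ is invariant under
$SL(2,\Z)$ acting on $\psi+iy$, where now $y=r^2$. By \eqref{BPexp} it approaches
$\sum_i\gamma_i\,y^{\alpha_i}$ faster than any power, with $\alpha_i=5,6,9$ and
$\gamma_1=c_0$. For such functions Zagier \cite{Zagier} proved that
\[
{\cal R}(s)=\int_0^\infty dy\,y^{s-2}\Big(\int_0^1d\psi\;r^{10}F
-\sum_i\gamma_i\,y^{\alpha_i}\Big)
\]
is meromorphic. More precisely, $\xi(2s){\cal R}(s)$ differs from
$\sum_i\gamma_i\big[\frac{\xi(2s)}{1-\alpha_i-s}
+\frac{\xi(2s-1)}{s-\alpha_i}\big]$ by a function with poles only at $s=0,1$. For
the $\psi$-average of $F$ we have ${\cal M}(z)=\frac12{\cal R}(z-4)$, so
\eqref{sumrule} holds with $c_1=0$.

The weight of $\Phi$ is $2z\Lambda_7+(3+2\e)\Lambda_6-\rho$. Roots containing
$\alpha_6$ twice have height at least 9. So the only denominators in
\eqref{poles} that vanish at the origin come from $\alpha_5+\alpha_6$ and
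$\alpha_6+\alpha_7$. They are cancelled by the zeros from
$\alpha_4+\alpha_5+\alpha_6$ and $\alpha_5+\alpha_6+\alpha_7$. As in 4D, we
conclude that
\begin{equation}
I(0)=\int_0^1d\psi\;F\,.
\end{equation}
The light towers thus miss precisely the sectors with Taub-NUT charge, i.e.\ with
Euclidean $D6$-branes. Their action is of order $r^2$, which lies outside the
window of emergent instantons proposed in \cite{Taxonomy}.

\paragraph*{Eight or more dimensions}
In 8D, let $Q$ be the $M2$-brane wrapped once on $T^2$. No plane contains $Q$, so
the two-loop amplitude has no mode $e^{2\pi iQ\cdot a}$. By \eqref{Pexp} and
\eqref{Sexp}, this mode of $F$ contains, in addition to the one-loop part $T$, the
term $p_0(Q)W_{-3/2}(Q)$. The coefficient
$p_0(Q)=4\pi\xi(3)\sum_{\hat P}|\hat P|^{-3}$ is a convergent positive sum over
all $(p,q)$-strings, and $u_0(Q)=0$. This term is missed, whatever value is
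assigned to the zero mode $Z$.

In 9D the light states are just the KK modes on the M-theory two-torus. The
one-loop amplitude is proportional to the series $E_{3/2}$ of its complex
structure, and the two-loop amplitude does not depend on the complex structure.
The term proportional to $E_{5/2}$ in the exact coupling \cite{GKV,GRV} is
therefore absent. In 10D the $D0$-branes give only the genus two term and miss
the tree-level one. As for the constant term of the $R^4$-coupling in 9D and 10D
\cite{Reflections}, all these terms are recovered by decompactifying the
lower-dimensional result.

\section{Final comments}

We have shown that the light towers of the M-theory limit reproduce the full
$D^4R^4$-coupling for $4\le d\le7$. The identity holds for every $r>0$, so it
includes the type IIA tree-level, genus one and genus two terms together with all
instantons. Both new ingredients are needed. The 1/4 BPS towers are the only
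source of Fourier modes with $Q\times Q\ne0$, and the two-loop diagram is the only
source of the terms containing $b_\e(Q)$.

As a by-product, the formal cancellation of \cite{BK2} becomes a theorem in four
and five dimensions. For $d=3,4$, the function $Z(\e)$ is the one-loop sum over
all 1/2 and 1/4 BPS states in $d+1$ dimensions, and $\Psi(0,\e)$ is the
corresponding two-loop sum. It is known that $\Psi(0,0)=\cE^{(d+1)}_{D^4R^4}$, see
\cite{BK1} and eq.~(1.2) of \cite{BKP}. Then \eqref{zeromode} gives $Z(0)=0$.

Our result is an identity between two expressions whose ingredients we took from
the literature, namely the exact couplings and the BPS loop integrands. It does
not derive either from a microscopic formulation of M-theory. It does show which
property makes the classical term emerge: no constant may survive as $r\to0$ at
fixed transverse geometry in Planck units. This is also the limit from which
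M(atrix) theory is derived \cite{Sen,Seiberg}, which may be relevant to the link
between emergence and the matrix model suggested in \cite{Reflections}. Whether
the same reasoning extends to the $D^6R^4$-term, which is not an Eisenstein
series and involves three loops, or to unprotected couplings remains open.

\end{document}
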